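\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Exp}[1]{\mathbb E\left[#1\right]}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Foil Classification]
{A Short Proof of the Foil Classification\\ on Unimodular Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05; Secondary 05C80}
\keywords{Unimodular network, mass transport, vertex-shift, foliation, ends.}

\begin{abstract}
This paper gives a short and self-contained proof of the classification of
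vertex-shifts on unimodular random networks, due to Baccelli,
Haji-Mirsadeghi and Khezeli. Let $K$ be the set of vertices that lie in the
image of every iterate of the vertex-shift, and let $S$ be a covariant set
containing $K$. A mass transport shows that the density of the foils having
a finite non-empty intersection with $S$ does not depend on $S$. Two choices
of $S$ then show that $K$ has one vertex in each finite foil and none in the
infinite ones. The classes F/F, I/F and I/I correspond to the three possible
intersections of a connected component with $K$: a cycle, a bi-infinite path
and the empty set.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{vertex-shift} is a rule that equips every network with a map $f$
from its vertex set $V$ to itself, without using the names of the vertices.
Joining each $x$ to $f(x)$ gives a graph on $V$. Each connected component of
this graph splits into \textit{foils}, where two vertices share a foil if
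their trajectories meet after the same number of steps.

Baccelli, Haji-Mirsadeghi and Khezeli \cite[Theorem~3.10]{eft} proved that,
on a unimodular random network, only three kinds of components occur: finite
ones (F/F), two-ended trees whose foils are all finite (I/F), and one-ended
trees whose foils are all infinite (I/I). Their proof excludes the other
configurations one at a time, each by its own covariant construction.

The proof given here obtains the whole theorem from one identity. Let
$K:=\bigcap_n f^n(V)$, and let $L(\bs o)$ be the foil of the root. For every
covariant set $S\supseteq K$,
\[
\Exp{\frac{1_{\{\bs o\in S\}}}{\#(S\cap L(\bs o))}}=\Prob{\bs o\in K}
\]
(Lemma~\ref{lem:identity}). If $S$ consists of $K$ and the infinite foils,
the integrand is at most $1_{\{\bs o\in K\}}$, and so is equal to it. If $S$
consists of $K$ and the foils that miss $K$, the integrand is then at least
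$1_{\{\bs o\in K\}}$, and is again equal to it. Together, these equalities
say that \textit{a foil contains one vertex of $K$ if it is finite, and none
if it is infinite} (Proposition~\ref{prop:transversal}). The theorem is a
deterministic consequence of this fact and of the finiteness of degrees.

Section~\ref{sec:unimodular} fixes the framework, which is that
of~\cite{processes}. Section~\ref{sec:classification} contains the theorem
and its proof. The terminology comes from~\cite{foliation,eft}, but no
result of these papers is assumed in the proofs. Credits and comparisons
with earlier proofs are collected at the end of each section.

\section{Unimodular Networks}\label{sec:unimodular}

\subsection{Definition}

Throughout, a \textbf{network} is a connected, locally finite multigraph $G$
whose vertices and half-edges carry marks from a complete separable metric
space. Write $\mathcal G_*$ and $\mathcal G_{**}$ for the spaces of
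isomorphism classes $[G,x]$ and $[G,x,y]$ of networks with one and two
distinguished vertices, with the Borel sigma-fields of local convergence.

\begin{definition}
A random element $[\bs G,\bs o]$ of $\mathcal G_*$ is \textbf{unimodular} if
every measurable $g:\mathcal G_{**}\to[0,\infty)$ satisfies the \textbf{mass
transport principle}
\begin{equation}\label{eq:mtp}
\Exp{\sum_{y\in V(\bs G)}g[\bs G,\bs o,y]}
=\Exp{\sum_{x\in V(\bs G)}g[\bs G,x,\bs o]}.
\end{equation}
\end{definition}

One says that $x$ \textit{sends} the mass $g[G,x,y]$ to $y$. The two sides
of~\eqref{eq:mtp} are then the mean masses sent and received by the root.

\subsection{From the Root to All Vertices}

A \textbf{covariant subset} is an assignment of the form
$S_G=\{x\in V(G):[G,x]\in A\}$, with $A\subseteq\mathcal G_*$ measurable.
The dependence on the network is mostly left implicit below.

\begin{lemma}\label{lem:root}
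Let $[\bs G,\bs o]$ be unimodular and let $N$ be a covariant subset. If
$\bs o\notin N$ a.s., then $N=\emptyset$ a.s.
\end{lemma}

\begin{proof}
Let every vertex send mass $1$ to every vertex of $N$. The root sends $\#N$
and a.s.\ receives nothing, so $\Exp{\#N}=0$.
\end{proof}

\subsection{Bibliographical Comments}

These notions are standard; see Aldous and Lyons~\cite{processes}.
Lemma~\ref{lem:root} is a form of their Lemma~2.3.

\section{Vertex-Shifts and Foil Classification}\label{sec:classification}

\subsection{Vertex-Shifts and Their Foliations}

\begin{definition}
A \textbf{vertex-shift} is a family of maps $f=f_G:V(G)\to V(G)$, one for
each network $G$, that commutes with network isomorphisms and for which
$\{[G,x,y]:f_G(x)=y\}$ is measurable.
\end{definition}

Fix a vertex-shift $f$ and write $V$ for $V(G)$. The \textbf{$f$-graph}
$G^f$ has vertex set $V$ and one edge from $x$ to $f(x)$ for each $x\in V$.
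Its directed cycles (including those of length $1$ or $2$) and its directed
simple paths are the \textbf{$f$-cycles} and \textbf{$f$-paths}. Components
and ends refer to the underlying undirected multigraph. Thus $x$ and $y$ lie
in the same component if and only if $f^m(x)=f^n(y)$ for some $m,n\geq0$. A
\textbf{ray} is a one-way infinite simple path, and an \textbf{end} of a
tree is a class of rays, two rays being identified if they have a common
subray. A finite graph has no end.

For $x\in V$ and $n\geq 0$, put
\begin{align*}
D_n(x)&:=\{y:f^n(y)=x\}, & D(x)&:=\bigcup_{n\geq0}D_n(x),\\
L_n(x)&:=\{y:f^n(y)=f^n(x)\}, & L(x)&:=\bigcup_{n\geq0}L_n(x).
\end{align*}
The sets $L_n(x)$ increase with $n$, and their union $L(x)$ is the
\textbf{foil} of $x$. The foils partition each component. In a component
with no $f$-cycle, they are ordered by declaring $L(f^n(x))$ to be
\textbf{older} than $L(x)$ for $n\geq1$. Finally, for $A\subseteq V$, put
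\[
f^\infty(A):=\bigcap_{n\geq0}f^n(A),\qquad K:=f^\infty(V).
\]
Note that $f^\infty(C)=K\cap C$ for every component $C$.

All the subsets and transports used below are built from the relation
$f(x)=y$ and from covariant subsets, by countable operations and by counting
vertices. They are therefore covariant and measurable.

\subsection{The Classification Theorem}

\begin{theorem}[Foil Classification \cite{eft}]\label{thm:main}
For every unimodular network $[\bs G,\bs o]$ and every vertex-shift $f$, the
following holds almost surely. The graph $\bs G^f$ is locally finite, and
each of its components $C$ falls in one of the classes below. In particular,
no component has more than two ends.
\begin{enumerate}[(i)]
\item Class $\mathcal F/\mathcal F$: $C$ is finite, and so are its foils.
  \begin{itemize}
  \item $C$ contains exactly one $f$-cycle, whose vertex set is
  $f^\infty(C)$.
  \item This cycle meets every foil of $C$ in exactly one vertex, so its
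  length is the number of foils of $C$.
  \end{itemize}
\item Class $\mathcal I/\mathcal F$: $C$ is infinite and its foils are all
finite.
  \begin{itemize}
  \item $C$ is a tree with two ends.
  \item $C$ contains exactly one bi-infinite $f$-path, whose vertex set is
  $f^\infty(C)$. This path meets every foil of $C$ in exactly one vertex.
  \item The foils of $C$ are ordered like $\mathbb Z$.
  \end{itemize}
\item Class $\mathcal I/\mathcal I$: $C$ is infinite and its foils are all
infinite.
  \begin{itemize}
  \item $C$ is a tree with one end.
  \item $C$ contains no bi-infinite $f$-path, $f^\infty(C)$ is empty, and
  $D(v)$ is finite for all $v\in C$.
  \item The foils of $C$ are ordered like $\mathbb N$ or like $\mathbb Z$.
  \end{itemize}
\end{enumerate}
\end{theorem}

Familiar examples realize all the cases. The identity map gives
class~$\mathcal F/\mathcal F$, and $x\mapsto x+1$ on the oriented line
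$\mathbb Z$ gives class~$\mathcal I/\mathcal F$. On the canopy tree, which
is the local weak limit of complete binary trees, the step towards the end
gives class~$\mathcal I/\mathcal I$, and the leaves form a youngest foil. On
$\mathbb Z^2$, with edges marked by their directions and vertices marked by
independent fair bits $\varepsilon_{i,j}$, let
$f(i,j):=(i+\varepsilon_{i,j},j+1)$. By recurrence of the lazy random walk,
the foils are the horizontal lines. This gives class~$\mathcal I/\mathcal I$
with no youngest foil.

Three short statements lead to the theorem. In all of them, $[\bs G,\bs o]$
is unimodular and $f$ is a vertex-shift.

\begin{lemma}\label{lem:finite}
Almost surely, all the sets $D_n(y)$ are finite and $f(K)=K$.
\end{lemma}

\begin{proof}
Sending mass $1$ from each $x$ to $f(x)$ gives $\Exp{\#D_1(\bs o)}=1$. By
Lemma~\ref{lem:root}, a.s.\ all the sets $D_1(y)$ are finite, and hence so
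are all the sets $D_n(y)$. The inclusion $f(K)\subseteq K$ is clear. If
$y\in K$, then the sets $D_1(y)\cap f^n(V)$ are finite, non-empty and
decreasing in $n$. They thus have a common element, which is a preimage of
$y$ in $K$.
\end{proof}

For a covariant subset $S$, define, with the convention $1/\infty=0$,
\[
w_S(x):=
\begin{cases}
1/\#(S\cap L(x)), & x\in S,\\
0, & x\notin S.
\end{cases}
\]
The sum of $w_S$ over a foil is $1$ if the foil has a finite non-empty
intersection with $S$, and is $0$ otherwise. So $\Exp{w_S(\bs o)}$ may be
read as the number of such foils per vertex.

\begin{lemma}[Foil Counting]\label{lem:identity}
For every covariant subset $S\supseteq K$,
\begin{equation}\label{eq:identity}
\Exp{w_S(\bs o)}=\Prob{\bs o\in K}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$, and let each $x\in S$ send mass $1/\#(S\cap L_n(x))$ to $f^n(x)$.
The vertices that send mass to $y$ are those of the a.s.\ finite set
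$S\cap D_n(y)$, and each of them sends $1/\#(S\cap D_n(y))$. Hence $y$
receives $1$ if $y\in f^n(S)$, and $0$ otherwise. By~\eqref{eq:mtp},
\[
\Exp{\frac{1}{\#(S\cap L_n(\bs o))}\,;\ \bs o\in S}
=\Prob{\bs o\in f^n(S)}.
\]
Let $n\to\infty$. The left side tends to $\Exp{w_S(\bs o)}$ by bounded
convergence. The right side tends to $\Prob{\bs o\in K}$, because
$K=f^n(K)\subseteq f^n(S)\subseteq f^n(V)$ a.s.\ and $f^n(V)$ decreases
to $K$.
\end{proof}

\begin{proposition}\label{prop:transversal}
Almost surely, $K$ has exactly one vertex in each finite foil and no vertex
in any infinite foil.
\end{proposition}

\begin{proof}
Let $S$ be the union of $K$ and all the infinite foils. Then $w_S$ vanishes
on the infinite foils, so $w_S\leq 1_K$. By~\eqref{eq:identity}, equality
holds a.s.\ at the root, and hence at every vertex by Lemma~\ref{lem:root}.
So $S\cap L(x)=\{x\}$ for all $x\in K$. In other words, a foil that meets
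$K$ is finite and meets it exactly once.

Now let $S'$ be the union of $K$ and all the foils disjoint from $K$. By the
previous paragraph, a.s.\ $w_{S'}=1$ on $K$, so $w_{S'}\geq 1_K$. Again
by~\eqref{eq:identity} and Lemma~\ref{lem:root}, a.s.\ equality holds at
every vertex. On a foil $L$ disjoint from $K$, this reads $1/\#L=0$, so $L$
is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization satisfying the conclusions of Lemma~\ref{lem:finite} and
Proposition~\ref{prop:transversal}. Its $f$-graph is locally finite. Two
vertices of $K$ with the same image share a foil, so they are equal. Thus
$f$ permutes $K$.

Let $C$ be a component. Any $x,y\in K\cap C$ satisfy $f^m(x)=f^n(y)$ for
some $m,n$, so $f^\infty(C)=K\cap C$ is either empty or a single orbit of
this permutation. An orbit is an $f$-cycle or a bi-infinite $f$-path.
Conversely, all $f$-cycles and bi-infinite $f$-paths lie in $K$, so $C$
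contains none other than $K\cap C$. Moreover, if $K\cap C\neq\emptyset$,
then each $x\in C$ satisfies $f^n(x)\in K=f^n(K)$ for some $n$, which means
that $L(x)$ meets $K$. Proposition~\ref{prop:transversal} therefore leaves
three cases.
\begin{enumerate}[(i)]
\item \textit{$K\cap C$ is an $f$-cycle.} Every foil of $C$ is finite and
has exactly one vertex on the cycle. Hence $C$ is finite.
\item \textit{$K\cap C$ is a bi-infinite $f$-path.} Then $C$ is infinite,
and every foil of $C$ is finite and has exactly one vertex on the path.
\item \textit{$K\cap C$ is empty.} Every foil of $C$ is infinite. For
$v\in C$, the finite sets $D_n(v)$ are empty for large $n$, since
$v\notin K$. Hence $D(v)$ is finite.
\end{enumerate}

It remains to read off the tree structure, the ends and the order of the
foils in cases (ii) and (iii), where $C$ has no $f$-cycle.

An undirected cycle has as many edges as vertices, and distinct edges of the
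$f$-graph start at distinct vertices. So $f$ would map the vertex set of
such a cycle into itself, which would produce an $f$-cycle. Hence $C$ is a
tree.

Once a ray steps from $f(x)$ to $x$, it cannot return to $f(x)$, so its next
step is to a preimage of $x$. Hence a ray either follows $f$ at every step,
or eventually moves against $f$ at every step. The rays of the first kind
all merge, and give one end. A ray of the second kind eventually lies in
$K$. There is thus no such ray in case (iii). In case (ii), these rays give
exactly one more end, the backward end of the path.

Finally, fix $a\in C$. The vertices $f^j(a)$ are distinct, so for each
$x\in C$ there is a unique integer $h(x)$ with $f^n(x)=f^{n+h(x)}(a)$ for
all large $n$. The foils of $C$ are the non-empty level sets of $h$, and
$h\circ f=h+1$. So the foils are ordered like $h(C)$, which is $\mathbb Z$
or a half-line $\{k,k+1,\ldots\}$. In case (ii), $h$ takes every integer
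value along the path.
\end{proof}

\begin{remark}
The two choices in the proof of Proposition~\ref{prop:transversal} exclude
opposite phenomena, both visible on the non-unimodular half-line
$\{0,1,\ldots\}$. For $f(x)=\max(x-1,0)$, there is an infinite foil that
meets $K=\{0\}$; this is what $S$ rules out. For $f(x)=x+1$, there are
finite foils that miss $K=\emptyset$; this is what $S'$ rules out.
\end{remark}

\subsection{Bibliographical Comments}

The classification was first obtained by Baccelli and
Haji-Mirsadeghi~\cite{foliation} for stationary point processes in
$\mathbb R^d$. It was extended to unimodular networks in~\cite{eft}, and to
point processes on unimodular groups by Murphy~\cite{murphy}. It is used in
the recent work~\cite{indist}. The bound on the number of ends is also
related to the theorem of Adams~\cite{adams} on amenable treed equivalence
relations; see~\cite{topography} for the ends of acyclic functions when only
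the measure class is preserved.

The proofs in~\cite{foliation,eft,murphy} all rest on the impossibility of
covariantly selecting finite non-empty subsets of infinite sets.
In~\cite{eft}, this \textit{no infinite/finite inclusion} lemma is applied
four times: to cycles, to oldest finite foils, to youngest foils, and to the
intersections of bi-infinite paths with foils. A fifth argument gives the
uniqueness of the bi-infinite path. It builds an auxiliary vertex-shift and
uses the fact that surjective vertex-shifts are injective. In the present
proof, these five arguments and the two results behind them are replaced by
Lemma~\ref{lem:identity} and the two substitutions in
Proposition~\ref{prop:transversal}. Components, cycles, paths and the order
of the foils play no part in the probabilistic steps.

Several ingredients are not new. The set $K$ is the set of \textit{primeval}
elements of~\cite{foliation}. Lemma~\ref{lem:finite} combines the transport
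of~\cite[Proposition~3.11]{eft} with the argument of K\"onig's lemma. The
bijectivity of $f$ on $K$ is a step in~\cite{murphy} and, in the form of
uniqueness of bi-infinite paths, in~\cite{foliation,eft}. The graph-theoretic
facts that close the proof of Theorem~\ref{thm:main} are classical.

The closest antecedent of Lemma~\ref{lem:identity} is its case $S=V$, namely
$\Exp{1/\#L(\bs o)}=\Prob{\bs o\in K}$. This is obtained by the same
computation in the proof of~\cite[Lemma~5.8]{eft} for offspring-invariant
trees; see also the quantitative results of~\cite{foliation}. In those
papers such formulas come after the unimodular or stationary classification,
and are not used to prove it. The step which appears to be new is the
observation that $V$ can be replaced by any covariant set containing $K$,
and that two choices of this set yield the entire classification.

\begin{thebibliography}{9}

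\bibitem{adams}
Adams, S. (1990). \emph{Trees and amenable equivalence relations}.
Ergodic Theory Dynam. Systems, 10(1), 1--14.

\bibitem{processes}
Aldous, D. and Lyons, R. (2007). \emph{Processes on unimodular random
networks}. Electron. J. Probab., 12, no.~54, 1454--1508.

\bibitem{foliation}
Baccelli, F. and Haji-Mirsadeghi, M.-O. (2018). \emph{Point-shift foliation
of a point process}. Electron. J. Probab., 23, no.~19, 1--25.

\bibitem{eft}
Baccelli, F., Haji-Mirsadeghi, M.-O. and Khezeli, A. (2018). \emph{Eternal
family trees and dynamics on unimodular random graphs}. In Unimodularity in
Randomly Generated Graphs, Contemp. Math., 719, 85--127. arXiv:1608.05940.

\bibitem{indist}
Baccelli, F. and Khezeli, A. (2026). \emph{Indistinguishability in
one-or-two-ended forests on unimodular random graphs}. arXiv:2603.19717.

\bibitem{murphy}
Murphy III, J. T. (2017). \emph{Point-shifts of point processes on
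topological groups}. arXiv:1704.08333.

\bibitem{topography}
Tserunyan, A. and Tucker-Drob, R. (2026). \emph{The Radon--Nikodym
topography of acyclic measured graphs}. arXiv:2512.24741.

\end{thebibliography}
\end{document}
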